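\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\usepackage{array}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\eps}{\varepsilon}

\title{A solution of Hong's problem \\ on the minimum spectral radius of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993, Hong asked whether the degrees of a connected graph differ by at most one
whenever the graph has the smallest adjacency spectral radius for its order and size.
We prove that they do, for all orders and sizes and for every minimizer.
The same conclusion holds for the signless Laplacian and, more generally,
for the matrix $\alpha D+(1-\alpha)A$ with any $0\le\alpha<1$.
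We encode the Perron vector by weights on the edges,
and rearrange the weighted edges across a bottleneck cut
that separates the vertices of large degree from those of small degree.
The proof is elementary and involves no computer calculations.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.
Let $\rho(G)$ be the largest eigenvalue of the adjacency matrix $A(G)$,
and let $\Delta(G)$ and $\delta(G)$ be the maximum and minimum degree of $G$.
We call $G$ \emph{almost regular} if $\Delta(G)-\delta(G)\le1$.

Two classical questions concern the extreme values of $\rho$
over the connected graphs of order $n$ and size $m$.
The maximum was the subject of a 1986 question of Brualdi and Solheid~\cite{brusol1986}.
It was recently determined by Stevanovi\'c~\cite{stevanovic2026},
who showed that every maximizer is one of two explicit threshold graphs.
For the minimum, Hong~\cite[Problem~3]{hong1993} asked in 1993
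whether every minimizer is almost regular.
We use the formulation of~\cite{ciogupmar2024} and~\cite[Problem~5]{liuning2023},
in which regular graphs take part in the comparison.

When $n$ divides $2m$, a positive answer follows from the bound $\rho(G)\ge2m/n$,
in which equality holds exactly for regular graphs.
The minimizers were found for $m=n-1$ by Collatz and Sinogowitz~\cite{colsin1957}
and for $m=n+1$ by Simi\'c~\cite{simic1989}.
Cioab\u{a}, Gupta and Marques~\cite{ciogupmar2024} answered Hong's question
for $m\ge\binom{n-1}{2}-2$ and in some further cases,
including $m=n^2/4-1$ and $m=n^2/3-1$.
More recently, Ben-Shimon, Eisner and Hoory~\cite{beneishoo2026} solved the relaxation
to nonnegative symmetric matrices with integer row sums.
Their result answers the question whenever a connected simple graph attains the relaxed optimum.
They show that simple graphs attain it, on average over $n$,
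for $\Theta(n\log n)$ of the $\Theta(n^2)$ possible sizes.

Let $D(G)$ be the diagonal matrix of degrees.
Following Nikiforov~\cite{nikiforov2017}, let $\rho_\alpha(G)$ be the largest eigenvalue of
\[
 \alpha D(G)+(1-\alpha)A(G).
\]
Thus $\rho_0=\rho$, while $2\rho_{1/2}$ is the signless Laplacian spectral radius.
The case $\alpha=0$ of the following theorem answers Hong's question in full.

\begin{Th}[Degrees of all minimizers]\label{thm:main}
Let $n\ge2$, $n-1\le m\le\binom n2$ and $0\le\alpha<1$.
Every graph that minimizes $\rho_\alpha$ among the connected graphs of order $n$ and size $m$ is almost regular.
That is, if $2m=hn+s$ with integers $h$ and $0\le s<n$,
then every minimizer has $s$ vertices of degree $h+1$ and $n-s$ vertices of degree $h$.
\end{Th}

The range of $\alpha$ cannot be extended to $\alpha=1$.
Indeed, $\rho_1=\Delta$, and for $(n,m)=(5,6)$ the connected graph with degrees $3,3,3,2,1$ is a minimizer.
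Theorem~\ref{thm:main} determines the degree sequence of the minimizers;
it does not say which graphs with this degree sequence attain the minimum.

The main step applies to every connected graph, whether extremal or not.

\begin{Th}[Degree balancing]\label{thm:balancing}
Let $0\le\alpha<1$, let $G$ be a connected graph, and let $k$ be an integer with $\delta(G)<k<\Delta(G)$.
There is a connected graph $H$ on the same vertex set, with $\rho_\alpha(H)\le\rho_\alpha(G)$,
whose degrees are obtained from those of $G$
by subtracting one from a degree greater than $k$ and adding one to a degree smaller than $k$.
\end{Th}

It also gives the corresponding result for graphs that need not be connected.

\begin{Cor}[Minimum over all graphs]\label{cor:all}
Let $0\le\alpha<1$ and $0\le m\le\binom n2$.
The minimum of $\rho_\alpha$ over all graphs of order $n$ and size $m$ is attained by an almost regular graph.
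\end{Cor}

Here other minimizers may exist:
for $\alpha=0$ and $(n,m)=(7,4)$, both $P_3\cup2K_2$ and $2P_3\cup K_1$ attain the minimum~$\sqrt2$.

\paragraph{Method and relation to earlier work.}
The usual edge rotations and switchings~\cite[Section~8.1]{crs2010} are analyzed through the Rayleigh quotient,
which bounds the spectral radius of the new graph from below.
For a minimization problem we need upper bounds.
We take them from the weighted incidence matrices of Lu and Man~\cite{luman2016},
which were adapted to $\rho_\alpha$ by Yu and Wang~\cite{yuwang2023}.
Each edge places reciprocal weights at its two ends,
and the largest total weight at a vertex bounds the spectral radius (Lemma~\ref{lem:load}).
We also use the standard duality between bottleneck paths and cuts~\cite{edmful1970}.

Our contribution is a procedure that changes the graph and its weights together.
Moving an edge from a vertex of large degree to a vertex of small degree overloads the latter.
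A small overload can be passed back along a path on which the Perron vector decreases.
A large one must first be reduced by exchanging edges,
in steps that do not exceed the capacity of that path.
We choose the path of greatest capacity.
The associated cut then guarantees that a suitable exchange is always available,
however far apart the two vertices are.
The proof is arranged as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.36\linewidth}>{\raggedright\arraybackslash}p{0.58\linewidth}@{}}
\hline
Step & Purpose \\
\hline
Weightings (Section~\ref{sec:weights}) & Bound the spectral radius by vertex loads, and introduce two operations on loads \\
Bottleneck partition (Section~\ref{sec:bottleneck}) & Select a path and a cut, and move one edge between the ends of the path \\
Debt reduction (Section~\ref{sec:debt}) & Remove the resulting overload and prove Theorem~\ref{thm:balancing} \\
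Ties (Section~\ref{sec:ties}) & Show that the equality case cannot produce an almost regular minimizer \\
Conclusion (Section~\ref{sec:main}) & Deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:all} \\
\hline
\end{tabular}
\end{center}

\section{Weightings and loads}\label{sec:weights}

Fix $0\le\alpha<1$ and put $c=\alpha/(1-\alpha)\ge0$.
Let $\mu(G)$ be the largest eigenvalue of $A(G)+cD(G)$.
Since $\rho_\alpha=(1-\alpha)\mu$, we work with $\mu$ from now on.
The adjacency case is $c=0$.
We write $d(v)$ for the degree of $v$, $N(v)$ for its neighbourhood, and $N[v]=N(v)\cup\{v\}$.

A \emph{weighting} of $G$ assigns to each edge $uv$ two positive numbers $t(u,v)$ and $t(v,u)$ with
\[
 t(u,v)\,t(v,u)=1.
\]
We call $t(v,u)$ the \emph{weight at $v$} of the edge $uv$.
The \emph{load} of $v$ is
\[
 \ell(v)=\sum_{u\in N(v)}\bigl(c+t(v,u)\bigr),
\]
and the \emph{total load} is $\sum_v\ell(v)$.
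If $G$ is connected and $x$ is a positive eigenvector for $\mu(G)$,
then $t(v,u)=x_u/x_v$ defines the \emph{Perron weighting}.
By the eigenvalue equation, all its loads equal $\mu(G)$.

The next lemma is the graph case of the bounds in~\cite{luman2016,yuwang2023}.

\begin{Lemma}[Load bound]\label{lem:load}
If $G$ has a weighting $t$ with all loads at most $\lambda$, then $\mu(G)\le\lambda$.
If, in addition, $G$ is connected and $\mu(G)=\lambda$,
then $t$ is the Perron weighting and all loads equal $\lambda$.
\end{Lemma}

\begin{proof}
Let $x$ be a nonnegative unit eigenvector for $\mu(G)$.
Then $\mu(G)=\sum_{uv\in E(G)}(2x_ux_v+cx_u^2+cx_v^2)$, and hence
\[
 \lambda-\mu(G)
 =\sum_v\bigl(\lambda-\ell(v)\bigr)x_v^2
 +\sum_{uv\in E(G)}\Bigl(\sqrt{t(v,u)}\,x_v-\sqrt{t(u,v)}\,x_u\Bigr)^2\ge0.
\]
If $G$ is connected, then $x$ is positive,
and equality forces $\ell(v)=\lambda$ and $t(v,u)=x_u/x_v$ throughout.
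\end{proof}

Each edge $uv$ gives two \emph{arcs}, $u\to v$ and $v\to u$.
The \emph{ratio} of $u\to v$ is $t(v,u)$, the weight at its head.
An arc of ratio $\beta$ has \emph{capacity} $\beta-1/\beta$, which is an increasing function of $\beta$.
A directed path or cycle is a path or cycle of $G$ together with a direction of traversal.
In the Perron weighting, the ratio of $u\to v$ is $x_u/x_v$,
so $x$ decreases strictly along every arc of ratio greater than one.

Our first operation changes the weights and keeps the graph.
Let $S$ be a directed path or cycle whose arcs have capacity at least $\eps>0$.
To \emph{transfer $\eps$ along $S$} is to subtract $\eps$ from the ratio of every arc of $S$,
and to replace the opposite weight by the new reciprocal.
A transfer of zero, or a transfer along a path with one vertex, does nothing.

\begin{Lemma}[Transfer]\label{lem:transfer}
Transfer $\eps>0$ along $S$, where $S$ has at least one arc.
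\begin{enumerate}[label=(\alph*)]
\item If $S$ is a path, the load of its last vertex decreases by $\eps$,
the load of its first vertex increases by at most $\eps$, and no other load increases.
If $S$ is a cycle, no load increases.
\item The total load decreases strictly, unless every arc of $S$ has capacity exactly $\eps$.
In that case the total load is unchanged, and the two weights of each edge of $S$ are interchanged.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u\to v$ be an arc of $S$ with ratio $\beta$.
Its new ratio is $\beta-\eps\ge1/\beta>0$.
The weight at $v$ decreases by $\eps$, and the weight at $u$ increases by
\[
 \frac1{\beta-\eps}-\frac1\beta=\frac{\eps}{\beta(\beta-\eps)}\le\eps,
\]
with equality exactly when $\beta-\eps=1/\beta$.
Both assertions follow by adding these changes over the arcs of $S$.
\end{proof}

Our second operation may change the graph, but it keeps the degrees.
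For any two distinct vertices $z,w$ we have
\begin{equation}\label{eq:private}
 |N(w)\setminus N[z]|-|N(z)\setminus N[w]|=d(w)-d(z).
\end{equation}
Hence, if $d(z)\le d(w)$, there is an injection $\varphi\colon N(z)\to N(w)$
that fixes every common neighbour, maps $w$ to $z$ if $zw$ is an edge,
and maps $N(z)\setminus N[w]$ into $N(w)\setminus N[z]$.
We call $\varphi$ a \emph{pairing of $z$ with $w$}.

\begin{Lemma}[Exchange]\label{lem:exchange}
Let $G$ be a connected graph with a weighting $t$, and let $\varphi$ be a pairing of $z$ with $w$.
Let $u\in N(z)$, and put $a=t(z,u)$ and $b=t(w,\varphi(u))$.
Suppose that some path from $z$ to $w$ contains neither of the edges $zu$ and $w\varphi(u)$.
Then there is a connected simple graph with the same vertices and degrees, and a weighting of it, such that:
\begin{enumerate}[label=(\alph*)]
\item only the edges $zu$ and $w\varphi(u)$ are deleted or reweighted,
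and each new or reweighted edge has weights $a,1/a$ or $b,1/b$;
\item the load of $z$ decreases by $a-b$, the load of $w$ increases by $a-b$,
and all other loads are unchanged.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $u=w$, then $\varphi(u)=z$, and we interchange the two weights of the edge $zw$.

Otherwise put $u'=\varphi(u)$, and note that $u,u'\notin\{z,w\}$.
Delete the edges $zu$ and $wu'$.
Insert the edge $wu$ with weight $a$ at $w$, and the edge $zu'$ with weight $b$ at $z$.
If $u=u'$, the same two edges are reinserted.
If $u\ne u'$, then $u\notin N[w]$ and $u'\notin N[z]$, so the inserted edges were absent before.
In both cases the new graph is simple and has the same degrees.
The weights $1/a$ at $u$ and $1/b$ at $u'$ are retained, which gives (a) and (b).
The given path still joins $z$ to $w$.
Thus the ends of each deleted edge remain in one component, and the new graph is connected.
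\end{proof}

We call this operation the \emph{exchange at $u$}.
To find a useful exchange, we use the following observation.
If $\varphi$ is a pairing of $z$ with $w$,
and positive numbers $a_u$ for $u\in N(z)$ and $b_v$ for $v\in N(w)$
satisfy $a_u\le b_{\varphi(u)}$ for all $u$, then
\begin{equation}\label{eq:pairing}
 \sum_{u\in N(z)}(c+a_u)\le\sum_{v\in N(w)}(c+b_v).
\end{equation}
Equality holds only if $\varphi$ is a bijection and $a_u=b_{\varphi(u)}$ for all $u$.

\section{The bottleneck partition}\label{sec:bottleneck}

In this section and the next, $G$ is a fixed connected graph with vertex set $V$ and order $n$,
and $k$ is an integer with $\delta(G)<k<\Delta(G)$.
Put $\lambda=\mu(G)$, let $x$ be a positive eigenvector for $\lambda$, and give $G$ its Perron weighting.
The sets
\[
 V_+=\{v:d_G(v)>k\},\qquad V_-=\{v:d_G(v)<k\}
\]
are nonempty.
A directed path is \emph{descending} if all its arcs have ratio greater than one.

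\begin{Lemma}[A descending path]\label{lem:descending}
The graph $G$ has a descending path from $V_+$ to $V_-$.
\end{Lemma}

\begin{proof}
Suppose first that $\lambda\ge(1+c)k$, and take $q\in V_-$.
Since $\ell(q)=\lambda>(1+c)d(q)$, some weight at $q$ is greater than one,
so an arc of ratio greater than one enters $q$.
Extend it backwards along such arcs for as long as possible.
The entries of $x$ increase strictly, so we obtain a descending path from some vertex $p$ to $q$.
All weights at $p$ are at most one, and the first edge of the path has weight less than one at $p$.
Therefore $(1+c)d(p)>\lambda\ge(1+c)k$, and $p\in V_+$.

If $\lambda<(1+c)k$, take $p\in V_+$.
Some weight at $p$ is less than one, so an arc of ratio greater than one leaves $p$.
Extending it forwards, we reach a vertex $q$ whose weights are all at least one.
Then $(1+c)d(q)\le\lambda<(1+c)k$, and $q\in V_-$.
\end{proof}

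Among the descending paths from $V_+$ to $V_-$, consider one whose smallest ratio is as large as possible.
Denote this ratio by $\tau$, and put
\[
 \kappa=\tau-\frac1\tau>0.
\]
The numbers $\tau$ and $\kappa$ now remain fixed.
In any weighting of any graph, an arc is \emph{heavy} if its ratio is greater than $\tau$,
that is, if its capacity is greater than $\kappa$.
A directed path or cycle is heavy if all its arcs are heavy.
In particular, a path with one vertex is heavy.

Let $U$ be the set of vertices that can be reached from $V_+$ by a heavy path in $G$,
and let $L=V\setminus U$.

\begin{Lemma}[Bottleneck path and cut]\label{lem:bottleneck}
In $G$, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item We have $V_+\subseteq U$ and $V_-\subseteq L$, and no heavy arc goes from $U$ to $L$.
\item There is a directed path $P_0$ from some $p_0\in V_+$ to some $q_0\in V_-$, with all ratios at least $\tau$,
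which consists of a path in $U$ followed by a path in $L$.
It can be chosen so that no heavy arc goes from a vertex of $U$ to $p_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A heavy path from $V_+$ to $V_-$ would contradict the maximality of $\tau$, so $V_-\subseteq L$.
The rest of (a) follows from the definition of $U$.

Take a descending path from $V_+$ to $V_-$ with all ratios at least $\tau$.
Let $q_0$ be its last vertex, and let $s$ be its last vertex in $U$.
Among the vertices of $V_+$ from which a heavy path leads to $s$, choose $p_0$ with the largest entry of $x$.
Such a heavy path lies in $U$.
Following it by the part of the first path from $s$ to $q_0$ gives $P_0$.

Suppose that $u\to p_0$ is heavy and $u\in U$.
There is a heavy path from some $p'\in V_+$ to $u$,
and it continues through $p_0$ to a heavy path from $p'$ to $s$.
Since $x_{p'}\ge x_u>x_{p_0}$, this contradicts the choice of $p_0$.
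\end{proof}

Define $d'\colon V\to\mathbb Z$ by
\[
 d'(p_0)=d_G(p_0)-1,\qquad d'(q_0)=d_G(q_0)+1,\qquad d'(v)=d_G(v)\quad(v\ne p_0,q_0).
\]
By Lemma~\ref{lem:bottleneck}(a),
\begin{equation}\label{eq:degrees}
 d'(z)\le k\le d'(w)\qquad\text{for all }z\in L,\ w\in U.
\end{equation}
Our aim is a connected graph with degrees $d'$ and a weighting with all loads at most $\lambda$.
On the way we allow larger loads at some vertices of a path, provided that they are offset at other vertices of that path.

A \emph{configuration} is a quadruple $(H,t,P,\sigma)$ with the following properties.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item $H$ is a connected graph on $V$ with degrees $d'$,
and $t$ is a weighting of $H$ in which no heavy arc goes from $U$ to $L$.
\item $P=v_0v_1\cdots v_r$ is a directed path in $H$ with all ratios at least $\tau$.
For some $1\le j\le r$, we have $v_0,\ldots,v_{j-1}\in U$ and $v_j,\ldots,v_r\in L$.
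\item The function $\sigma\colon V\to\mathbb R$ vanishes outside $P$,
is nonpositive on $U$ and nonnegative on $L$, and satisfies
\[
 \sum_{v\in V}\sigma(v)=0,\qquad \ell(v)\le\lambda+\sigma(v)\quad(v\in V).
\]
\end{enumerate}
The \emph{debt} of the configuration is
\[
 \theta=\sum_{v\in L}\sigma(v)=-\sum_{v\in U}\sigma(v).
\]
By (C1) and (C2), the arc $v_{j-1}\to v_j$ has ratio exactly $\tau$ and capacity exactly $\kappa$.
By (C3), the total load is at most $n\lambda$.

\begin{Lemma}[Moving one edge]\label{lem:initial}
There is a configuration with positive debt.
\end{Lemma}

\begin{proof}
Since $d_G(p_0)\ge d_G(q_0)+2$, identity~\eqref{eq:private} shows that
$N(p_0)\setminus N[q_0]$ has at least two vertices.
Choose one of them, say $y$, that is not the second vertex of $P_0$.
Replace the edge $p_0y$ by $q_0y$, and give the new edge the weight $t(p_0,y)$ at $q_0$.
The resulting graph $H$ is simple and has degrees $d'$.
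It contains $P_0$, which joins $p_0$ to $q_0$, so it is connected.

The new edge could give a heavy arc from $U$ to $L$ only if $y\in U$ and $y\to p_0$ was heavy in $G$.
This is excluded by Lemma~\ref{lem:bottleneck}(b).
Thus (C1) holds, and (C2) holds with $P=P_0$.
Only the loads of $p_0$ and $q_0$ have changed, so (C3) holds with
\[
 \sigma(q_0)=-\sigma(p_0)=c+t(p_0,y)>0
\]
and $\sigma=0$ elsewhere.
\end{proof}

\section{Reducing the debt}\label{sec:debt}

The path of a configuration can carry a debt of at most $\kappa$, while the initial debt may be much larger.
The next proposition is the central step of the proof.

\begin{Prop}[Debt reduction]\label{prop:reduction}
There is a configuration whose debt satisfies $0<\theta\le\kappa$.
\end{Prop}

\begin{proof}
Suppose not.
Then the configurations with $\theta>0$ are precisely those with $\theta\ge\kappa$, and all of them have $\theta>\kappa$.
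They exist by Lemma~\ref{lem:initial}.
Among them, choose $(H,t,P,\sigma)$ so that
\begin{enumerate}[label=(\roman*)]
\item the length $r$ of $P$ is smallest;
\item subject to (i), the total load is smallest;
\item subject to (i) and (ii), the debt is smallest.
\end{enumerate}
This choice is possible.
There are finitely many pairs $(H,P)$.
Every weight is at most the total load, so all weights lie in $[1/(n\lambda),n\lambda]$.
The function $\sigma$ is bounded, since $\sigma\ge-\lambda$ and its sum is zero.
Hence, for fixed $(H,P)$, conditions (C1)--(C3) and $\theta\ge\kappa$ define a compact set of pairs $(t,\sigma)$.

Write $p=v_0$ and $q=v_r$.
Let $\beta_p$ and $\beta_q$ be the ratios of the first and the last arc of $P$; both are at least $\tau$.
We shall repeatedly use the fact that a transfer inside $U$ or inside $L$ preserves (C1).

\medskip
\noindent\emph{Step 1: the ends of $P$.}
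We claim that
\begin{equation}\label{eq:ends}
 \sigma(q)>\beta_q-\frac1{\beta_q}\ge\kappa,
 \qquad
 -\sigma(p)>\beta_p-\frac1{\beta_p}\ge\kappa.
\end{equation}
Suppose that $\sigma(q)\le\beta_q-1/\beta_q$.
If $v_{r-1}\in U$, then $\beta_q=\tau$ and $\theta=\sigma(q)\le\kappa$, contrary to our assumption.
Thus $v_{r-1}\in L$.
Transfer $\sigma(q)$ along the last arc of $P$, add $\sigma(q)$ to $\sigma(v_{r-1})$,
reset $\sigma(q)$ to zero, and remove $q$ from $P$.
By Lemma~\ref{lem:transfer}, this gives a configuration with the same debt and a shorter path, contrary to~(i).

Similarly, suppose that $-\sigma(p)\le\beta_p-1/\beta_p$.
If $v_1\in L$, then $\theta=-\sigma(p)\le\kappa$.
Otherwise transfer $-\sigma(p)$ along the first arc, add $\sigma(p)$ to $\sigma(v_1)$,
reset $\sigma(p)$ to zero, and remove $p$ from $P$.
This again contradicts (i), and proves~\eqref{eq:ends}.

\medskip
\noindent\emph{Step 2: two heavy paths.}
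Let $Q$ be a longest heavy path that ends at $q$ and has no other vertex on $P$, and let $z$ be its first vertex.
Let $R$ be a longest heavy path that starts at $p$ and has no other vertex on $P$, and let $w$ be its last vertex.
We allow $z=q$ and $w=p$.
By (C1), the path $Q$ lies in $L$ and the path $R$ lies in $U$.
Neither of them contains an edge of $P$.
We claim that
\begin{equation}\label{eq:noheavy}
 \text{every heavy arc that enters $z$ or leaves $w$ is an arc of $P$.}
\end{equation}

Let $u\to z$ be a heavy arc not on $P$.
Then $u\in L$ by (C1), and $u$ lies on $Q$ or on $P$ by the maximality of $Q$.
If $u$ lies on $Q$, the arc closes a heavy cycle in $L$ that has no edge of $P$.
(Its length is at least three, as opposite arcs cannot both be heavy.)
Transfer $\kappa$ along this cycle.
If $u$ lies on $P$ and $u\ne q$, then the arc $u\to z$ followed by $Q$
is a heavy path in $L$ from $u$ to $q$ that has no edge of $P$.
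Transfer $\kappa$ along this path, decrease $\sigma(q)$ by $\kappa$, and increase $\sigma(u)$ by $\kappa$.
In both cases, Lemma~\ref{lem:transfer} and~\eqref{eq:ends} show that we obtain a configuration
with the same path and debt, but with smaller total load.
This contradicts~(ii).

Now let $w\to u$ be a heavy arc not on $P$.
Then $u\in U$, and $u$ lies on $R$ or on $P$.
If $u$ lies on $R$, transfer $\kappa$ along the resulting heavy cycle.
Otherwise transfer $\kappa$ along $R$ followed by $w\to u$,
increase $\sigma(p)$ by $\kappa$, and decrease $\sigma(u)$ by $\kappa$.
Both cases contradict (ii), which proves~\eqref{eq:noheavy}.

\medskip
\noindent\emph{Step 3: the load of $z$.}
We claim that
\begin{equation}\label{eq:tight}
 \ell(z)=\lambda+\sigma(z).
\end{equation}
Otherwise choose $0<\eps\le\kappa$ with $\ell(z)+\eps\le\lambda+\sigma(z)$.
If $z\ne q$, a transfer of $\eps$ along $Q$ preserves (C1)--(C3) and decreases the total load, contrary to~(ii).
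If $z=q$, decrease $\sigma(q)$ and increase $\sigma(p)$ by $\eps$.
By~\eqref{eq:ends}, this gives a configuration with the same path and weighting and a smaller positive debt,
contrary to~(iii).

\medskip
\noindent\emph{Step 4: finding an exchange.}
Since $z\in L$ and $w\in U$, inequality~\eqref{eq:degrees} provides a pairing $\varphi$ of $z$ with $w$ in $H$.
Put $a_u=t(z,u)$ for $u\in N(z)$ and $b_v=t(w,v)$ for $v\in N(w)$,
except that on an edge of $P$ we take the reciprocal weight.
Thus the only exceptions are
\[
 a_{v_{r-1}}=\frac1{\beta_q}\le\frac1\tau\quad\text{if }z=q,
 \qquad
 b_{v_1}=\beta_p\ge\tau\quad\text{if }w=p.
\]
By~\eqref{eq:noheavy}, all these numbers satisfy
\[
 a_u\le\tau,\qquad b_v\ge\frac1\tau.
\]
If $z\ne q$, then $\sigma(z)=0$, and~\eqref{eq:tight} gives $\sum_u(c+a_u)=\lambda$.
If $z=q$, then~\eqref{eq:tight} and~\eqref{eq:ends} give
\[
 \sum_u(c+a_u)=\lambda+\sigma(q)-\Bigl(\beta_q-\frac1{\beta_q}\Bigr)>\lambda.
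\]
If $w\ne p$, then $\sum_v(c+b_v)=\ell(w)\le\lambda$.
If $w=p$, then (C3) and~\eqref{eq:ends} give
\[
 \sum_v(c+b_v)\le\lambda+\sigma(p)+\Bigl(\beta_p-\frac1{\beta_p}\Bigr)<\lambda.
\]

Suppose that $a_u\le b_{\varphi(u)}$ for all $u\in N(z)$.
Comparing the preceding sums with~\eqref{eq:pairing},
we find that $z\ne q$ and that $a_u=b_{\varphi(u)}\ge1/\tau$ for all $u$.
But then $Q$ has a first arc $z\to u$, which is heavy and therefore has $a_u<1/\tau$.
This contradiction shows that some $u\in N(z)$ satisfies
\begin{equation}\label{eq:step}
 \frac1\tau\le b_{\varphi(u)}<a_u\le\tau.
\end{equation}
In particular, $\eps=a_u-b_{\varphi(u)}$ lies in $(0,\kappa]$.

\medskip
\noindent\emph{Step 5: performing the exchange.}
By~\eqref{eq:step}, we have $a_u>1/\tau$ and $b_{\varphi(u)}<\tau$, so neither number is exceptional.
Hence the edges $zu$ and $w\varphi(u)$ are not on $P$, and their weights at $z$ and $w$ are $a_u$ and $b_{\varphi(u)}$.
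These weights lie in $[1/\tau,\tau]$, so neither edge carries a heavy arc, and neither lies on $Q$ or $R$.
The union of $Q$, $P$ and $R$ is therefore a path from $z$ to $w$ that avoids both edges.

Perform the exchange at $u$.
By Lemma~\ref{lem:exchange}, the new graph is connected and has degrees $d'$.
The new or reweighted edges carry no heavy arcs, and $P$, $Q$, $R$ keep their edges and weights.
Thus (C1) and (C2) still hold.
The load of $z$ has decreased by $\eps$, and that of $w$ has increased by $\eps$.

Next transfer $\eps$ along $Q$ and along $R$.
By Lemma~\ref{lem:transfer}, the combined effect of the exchange and the two transfers is as follows.
The load of $q$ decreases by $\eps$, the load of $p$ increases by at most $\eps$,
and neither the total load nor any other load increases.
Finally, decrease $\sigma(q)$ and increase $\sigma(p)$ by $\eps$.
Their signs are preserved by~\eqref{eq:ends}, so (C3) holds.
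We have obtained a configuration with the same path, no larger total load, and debt $\theta-\eps>0$.
This contradicts (ii) or (iii), and completes the proof.
\end{proof}

The remaining debt can be passed along $P$.
We record the equality case for later use.

\begin{Prop}[Settling the debt]\label{prop:settle}
There is a connected graph $H$ on $V$ with degrees $d'$ and $\mu(H)\le\lambda$.
Moreover, if $\mu(H)=\lambda$, then in the Perron weighting of $H$
no heavy arc goes from $U$ to $L$, and some arc from $L$ to $U$ has ratio $\tau$.
\end{Prop}

\begin{proof}
Take a configuration $(H,t,P,\sigma)$ with $0<\theta\le\kappa$, and put
\[
 \eps_i=\sigma(v_i)+\cdots+\sigma(v_r)\quad(0\le i\le r),\qquad \eps_{r+1}=0.
\]
By (C2) and (C3), we have $\eps_0=0$, $\eps_j=\theta$, and $0\le\eps_i\le\theta$ for all $i$.
Every arc of $P$ has capacity at least $\kappa$,
so for $1\le i\le r$ we may transfer $\eps_i$ along $v_{i-1}\to v_i$.
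The load of each $v_i$ is then at most
\[
 \lambda+\sigma(v_i)-\eps_i+\eps_{i+1}=\lambda.
\]
The loads outside $P$ are also at most $\lambda$, so $\mu(H)\le\lambda$ by Lemma~\ref{lem:load}.

Suppose that $\mu(H)=\lambda$.
By Lemma~\ref{lem:load}, the final weighting is the Perron weighting of $H$, and its total load is $n\lambda$.
The total load was at most $n\lambda$ before the transfers, so none of them decreased it.
Since $\eps_j>0$, Lemma~\ref{lem:transfer}(b) shows that the two weights of $v_{j-1}v_j$ were interchanged.
Thus the arc $v_j\to v_{j-1}$, from $L$ to $U$, now has ratio $\tau$, and the opposite arc has ratio $1/\tau$.
No other edge between $U$ and $L$ was changed, so the assertion about heavy arcs follows from (C1).
\end{proof}

The first assertion of Proposition~\ref{prop:settle}, together with the definition of $d'$,
proves Theorem~\ref{thm:balancing}.

\section{Exclusion of ties}\label{sec:ties}

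Repeated application of Theorem~\ref{thm:balancing} shows that some minimizer is almost regular.
To obtain the conclusion for every minimizer,
we show that an almost regular graph in the equality case of Proposition~\ref{prop:settle} can be strictly improved.

\begin{Lemma}[Strict improvement]\label{lem:strict}
Let $H$ be a connected almost regular graph with its Perron weighting, let $k$ be an integer, and let $\tau>1$.
Suppose that $V(H)$ is partitioned into sets $U$ and $L$ such that:
\begin{enumerate}[label=(\alph*)]
\item all degrees in $U$ are at least $k$, and all degrees in $L$ are at most $k$;
\item no arc from $U$ to $L$ has ratio greater than $\tau$;
\item some arc from $L$ to $U$ has ratio $\tau$.
\end{enumerate}
Then there is a connected graph $H'$ with the same vertices and degrees as $H$ and with $\mu(H')<\mu(H)$.
\end{Lemma}

\begin{proof}
Put $\kappa=\tau-1/\tau$.
Since $H$ is almost regular, either all its degrees are at least $k$, or all are at most $k$.
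We extend the arc in (c) to a directed path $S$, from a vertex $z$ to a vertex $w$, whose ratios are all at least $\tau$.
The Perron vector decreases strictly along such arcs, so the extensions below terminate and repeat no vertex.

\emph{Suppose that all degrees are at least $k$.}
Extend the arc backwards along arcs of ratio greater than $\tau$,
and forwards along arcs of ratio at least $\tau$, in both cases for as long as possible.
By (b), we have $z\in L$, and hence $d(z)\le k\le d(w)$.
All weights at $z$ are at most $\tau$, and all weights at $w$ are greater than $1/\tau$.

\emph{Otherwise all degrees are at most $k$.}
Extend the arc backwards along arcs of ratio at least $\tau$,
and forwards along arcs of ratio greater than $\tau$.
By (b), we have $w\in U$, and again $d(z)\le k\le d(w)$.
Now all weights at $z$ are less than $\tau$, and all weights at $w$ are at least $1/\tau$.

In both cases there is a pairing $\varphi$ of $z$ with $w$.
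The first edge of $S$ has weight at most $1/\tau$ at $z$, and the last edge has weight at least $\tau$ at $w$.
In the first case the former weight does not occur at $w$, and in the second case the latter does not occur at $z$.
Thus $z$ and $w$ do not have the same list of weights.
Since $\ell(z)=\ell(w)$, the equality condition in~\eqref{eq:pairing} shows that, for some $u\in N(z)$,
\[
 \frac1\tau\le t(w,\varphi(u))<t(z,u)\le\tau.
\]
At least one of the two outer inequalities is strict, so
\[
 0<\eps:=t(z,u)-t(w,\varphi(u))<\kappa.
\]
Since $t(z,u)>1/\tau$ and $t(w,\varphi(u))<\tau$, neither $zu$ nor $w\varphi(u)$ lies on $S$.

Perform the exchange at $u$, obtaining a connected graph $H'$, and then transfer $\eps$ along $S$.
By Lemmas~\ref{lem:exchange} and~\ref{lem:transfer}, all loads are again at most $\mu(H)$.
Every arc of $S$ had capacity at least $\kappa>\eps$, so the total load has decreased strictly.
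Hence some load is smaller than $\mu(H)$, and Lemma~\ref{lem:load} gives $\mu(H')<\mu(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $n$, $m$ and $\alpha$, and suppose that some minimizer is not almost regular.
Among all such minimizers, choose $G$ with the smallest sum of squares of degrees.
Choose an integer $k$ with $\delta(G)<k<\Delta(G)$, and apply Sections~\ref{sec:bottleneck} and~\ref{sec:debt} to $G$ and $k$.

Proposition~\ref{prop:settle} gives a connected graph $H$ with degrees $d'$ and $\mu(H)\le\mu(G)$.
It has order $n$ and size $m$, so $\mu(H)=\mu(G)$, and $H$ is also a minimizer.
Moreover,
\[
 \sum_v d_G(v)^2-\sum_v d_H(v)^2=2\bigl(d_G(p_0)-d_G(q_0)-1\bigr)>0.
\]
By the choice of $G$, the graph $H$ is almost regular.

Inequality~\eqref{eq:degrees} and the equality case of Proposition~\ref{prop:settle}
show that $H$ satisfies hypotheses (a)--(c) of Lemma~\ref{lem:strict}.
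That lemma gives a connected graph of order $n$ and size $m$ with a smaller value of $\mu$, a contradiction.
Thus every minimizer is almost regular.
Its degrees are then determined by their sum $2m$, as stated.\hfill\qedsymbol

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Among the minimizers over all graphs of order $n$ and size $m$,
choose $G$ with the smallest sum of squares of degrees.
Applying Theorem~\ref{thm:balancing} to the components, we see that each of them is almost regular.

Suppose that $\Delta(G)\ge\delta(G)+2$, and put $k=\delta(G)+1$.
Let $p$ and $q$ be vertices of maximum and minimum degree.
They lie in different components $G_1$ and $G_2$.
All degrees in $G_1$ are at least $k$, and all degrees in $G_2$ are at most $k$.
The row sum bounds for a nonnegative matrix give
\[
 (1+c)k\le\mu(G_1)\le(1+c)d(p).
\]
Give all edges of $G_2$ the weight one at both ends, and give every other component its Perron weighting.
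All loads are then at most $\mu(G)$.
Since $\ell(p)=\mu(G_1)\le(1+c)d(p)$, some neighbour $y$ of $p$ has $t(p,y)\le1$.

Replace $py$ by $qy$, with weight $t(p,y)$ at $q$.
The load of $q$ becomes at most $(1+c)k\le\mu(G)$, and no other load increases.
By Lemma~\ref{lem:load}, the new graph is also a minimizer.
It has a smaller sum of squares of degrees, contrary to the choice of $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beneishoo2026}
S.~Ben-Shimon, I.~Eisner, S.~Hoory,
A new lower bound on the spectral radius of graphs with prescribed average degree,
arXiv:2607.17895 (2026).

\bibitem{brusol1986}
R.~A.~Brualdi, E.~S.~Solheid,
On the spectral radius of connected graphs,
Publ. Inst. Math. (Beograd) 39(53) (1986), 45--54.

\bibitem{ciogupmar2024}
S.~M.~Cioab\u{a}, V.~Gupta, C.~Marques,
On the minimum spectral radius of connected graphs of given order and size,
arXiv:2405.15046 (2024).

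\bibitem{colsin1957}
L.~Collatz, U.~Sinogowitz,
Spektren endlicher Grafen,
Abh. Math. Sem. Univ. Hamburg 21 (1957), 63--77.

\bibitem{crs2010}
D.~Cvetkovi\'c, P.~Rowlinson, S.~Simi\'c,
An Introduction to the Theory of Graph Spectra,
Cambridge University Press, Cambridge, 2010.

\bibitem{edmful1970}
J.~Edmonds, D.~R.~Fulkerson,
Bottleneck extrema,
J. Combin. Theory 8 (1970), 299--306.

\bibitem{hong1993}
Y.~Hong,
Bounds of eigenvalues of graphs,
Discrete Math. 123 (1993), 65--74.

\bibitem{liuning2023}
L.~Liu, B.~Ning,
Unsolved problems in spectral graph theory,
arXiv:2305.10290 (2023).

\bibitem{luman2016}
L.~Lu, S.~Man,
Connected hypergraphs with small spectral radius,
Linear Algebra Appl. 509 (2016), 206--227.

\bibitem{nikiforov2017}
V.~Nikiforov,
Merging the $A$- and $Q$-spectral theories,
Appl. Anal. Discrete Math. 11 (2017), 81--107.

\bibitem{simic1989}
S.~K.~Simi\'c,
On the largest eigenvalue of bicyclic graphs,
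Publ. Inst. Math. (Beograd) 46(60) (1989), 1--6.

\bibitem{stevanovic2026}
D.~Stevanovi\'c,
The maximum spectral radius of connected graphs with prescribed order and size,
arXiv:2610.34905 (2026).

\bibitem{yuwang2023}
L.-J.~Yu, W.-H.~Wang,
A complete solution of the $k$-uniform supertrees with the eight largest $\alpha$-spectral radii,
arXiv:2308.00422 (2023).

\end{thebibliography}

\end{document}
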